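# Beyond the matching criterion: a complete hierarchy of identifiability tests for sparse factor analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a hierarchy of sufficient conditions for generic sign-identifiability in sparse factor analysis. Level $d$ can be checked in randomized time polynomial in $d$ and the size of the graph. For $m$ factors, level $m+1$ strictly contains the extended matching criterion of Sturma, Kranzlmüller, Portakal and Drton, with no bound on their search sets. A level depending only on $m$ is necessary and sufficient for rational sign-identifiability. We also prove their conjecture that their criteria are NP-complete, and we settle the remaining cases at the Ledermann bound.

## 1. Introduction

A *factor analysis graph* $G=(V\cup\mathcal H,D)$ has $p=|V|$ observed nodes, $m=|\mathcal H|\ge1$ factors, and edges $D\subseteq\mathcal H\times V$. We write $\mathrm{pa}$ and $\mathrm{ch}$ for parents and children. A child is *pure* if it has only one parent. The model consists of the matrices
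$$\Sigma=(\sigma_{uv})=\Lambda\Lambda^\top+\Omega ,$$
where $\Omega$ is positive diagonal and $\Lambda=(\lambda_{vh})\in\mathbb R^D$ is a $p\times m$ matrix supported on $D$. Let $\lambda_h$ be column $h$ of $\Lambda$, let $\mathrm{od}$ denote the off-diagonal part of a symmetric matrix, and put $\phi(\Lambda)=\mathrm{od}(\Lambda\Lambda^\top)$.

A factor $h$ is *generically sign-identifiable* if $\Sigma$ determines $\pm\lambda_h$ for almost all $(\Omega,\Lambda)$. It is *rationally sign-identifiable* if every product $\lambda_{uh}\lambda_{vh}$ is a rational function of $\phi(\Lambda)$. The second property implies the first. A graph has either property if all its factors do. Rational sign-identifiability of $G$ is the property called "degree of sign-identifiability one" in [SKPD, Appendix D], where it is decided by Gröbner bases.

### Previous results

Anderson and Rubin [AR] gave a row-deletion condition for identifying $\Omega$. It can be checked on the graph in polynomial time [HF].

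A graph is *full-ZUTA* if $m\le p$ and, after relabelling, $\mathrm{ch}(h_j)=\{j,\dots,p\}$. Bekker and ten Berge [BB] proved identifiability of these graphs when $p<\binom{p-m+1}{2}$. The case of equality, the *Ledermann bound*, is listed as open in [SKPD]. Non-uniqueness for $(p,m)=(6,3)$ goes back to [WW].

To my knowledge, the strongest general criterion for sparse graphs is the *extended matching criterion* [SKPD, Theorems 4.8 and 4.15], recalled in Section 4. Its known algorithm is polynomial only when the search sets have bounded size. Conjecture 5.3 of [SKPD] states that the unrestricted problem is NP-complete.

For a different class of models, linear structural equation models, [HMS] finds identifying formulas of degree $d$. Its time bound is quasi-polynomial for fixed $d$ and exponential in $d$.

### New results

For each $d\ge1$, Section 3 defines a set of *$d$-certified* factors, which grows with $d$. A graph is $d$-certified if all its factors are.

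**Theorem 1.** *Let $G$ be any factor analysis graph.*

*(a) Every $d$-certified factor is rationally, and hence generically, sign-identifiable.*

*(b) The set of $d$-certified factors can be computed, with error probability at most $\varepsilon$, in a number of bit operations polynomial in $p$, $m$, $d$ and $\log(1/\varepsilon)$.*

*(c) Every factor solved by the extended matching criterion, with search sets of any size, is $(m+1)$-certified. The converse fails.*

*(d) If $d\ge 2^{1+\min(|D|,\,4m^2+m)}$, then a factor is $d$-certified if and only if it is rationally sign-identifiable.*

In particular, rational sign-identifiability is decidable in randomized time $2^{O(m^2)}p^{O(1)}$. More generally than (c), level $d$ contains every recursive identification of loading products by formulas of degree at most $d$; see rule $(\star)$ in Section 3.

Say that a graph is *locally identifiable* if the Jacobian of $\phi$ is generically injective. Equivalently, the model has dimension $|V|+|D|$. This dimension is studied in [DGPS].

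**Theorem 2.**

*(a) If $p\ge2$ and $G-v$ is locally identifiable for every $v\in V$, then $G$ is $1$-certified.*

*(b) If every factor has a pure child, then $G$ is generically sign-identifiable if and only if it is $2m$-certified.*

*(c) A full-ZUTA graph is generically sign-identifiable if and only if it is $2$-certified. This holds exactly when $p<\binom{p-m+1}{2}$ or $(p,m)=(3,1)$.*

**Theorem 3.** *M-identifiability and extended M-identifiability are both NP-complete.*

So the new criterion is both stronger than the old one and, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, cheaper to check. Section 5 gives a family in which the number of factors that can be certified rises from at most $n-1$ to the optimal $\binom n2$.

I do not prove that a polynomial level is complete for all graphs. I also do not prove that generic sign-identifiability over $\mathbb R$ always implies the rational kind. The computations in [SKPD] found no graph separating these two notions.

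### Method and credit

All solutions of the covariance equations lie in a linear space, the *shared stress kernel*. This idea is due to Connelly [C] and Gortler, Healy and Thurston [GHT]; see [SC, CMNT] for related uses. The kernel maps dominantly to a linear space. This is an instance of the classical linearity of Gauss fibres, and we prove it directly.

The new step is to invert the map along a random line in that linear space and test the resulting power series for rationality with Kronecker's Hankel determinant. One determinant suffices because the base point is generic.

Reusing identified quantities to keep degrees low follows [SKPD, HMS]. Theorem 2(a) is an analogue of a matrix completion theorem of Jackson, Jordán and Tanigawa [JJT].

## 2. A test for quadratic maps

Let $f=(f_1,\dots,f_M)$ be a list of quadratic forms on $\mathbb C^N$, and let $g$ be another quadratic form. "Generic" means outside a proper algebraic subset. We use the standard fact that $g\in\mathbb C(f_1,\dots,f_M)$ if and only if $g$ is constant on $f^{-1}(f(x))$ for generic $x$. It holds because a generically injective dominant morphism in characteristic zero is birational.

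The Jacobian $J_x$ of $f$ is linear in $x$ and satisfies $J_xy=J_yx$ and $J_xx=2f(x)$. A *stress* at $x$ is a row vector $\omega$ with $\omega J_x=0$. Define the linear spaces
$$K(x)=\{z:\operatorname{im}J_z\subseteq\operatorname{im}J_x\}=\{z:\omega J_z=0\text{ for all stresses }\omega\text{ at }x\},\qquad L(x)=J_xK(x).$$
Note that $x\in K(x)$. Let $r$ be the maximal rank of $J_x$. Among the points of rank $r$, let $\mathcal O$ be the set where $\dim K(x)$ is minimal. It is nonempty and Zariski open.

**Lemma 4.**

*(a) For generic $x$, we have $f^{-1}(f(x))\subseteq K(x)$.*

*(b) Let $x\in\mathcal O$ and $y,z\in K(x)$. The equation $J_xu=J_yz$ is solvable, and every solution $u$ lies in $K(x)$. Consequently $\ker J_x\subseteq K(x)$, the span of $f(K(x))$ is $L(x)$, and $f:K(x)\to L(x)$ is a submersion at $x$.*

*(c) If $x\in\mathcal O$, then every $y\in K(x)$ near $x$ lies in $\mathcal O$ and has $K(y)=K(x)$ and $L(y)=L(x)$.*

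*Proof.* (a) For generic $x$, the point $f(x)$ is a smooth point of the closure of the image of $f$, with tangent space $\operatorname{im}J_x$. If $f(y)=f(x)$, then $\operatorname{im}J_y$ lies in this tangent space.

(b) The equation is solvable because $\operatorname{im}J_y\subseteq\operatorname{im}J_x$. Let $u$ be a solution, $\omega$ a stress at $x$, and $e\in\mathbb C^N$. Put $x_s=x+se$. For small $s$, the stress spaces at $x_s$ and the spaces $K(x_s)$ have constant dimension. So $\omega,y,z$ extend holomorphically to stresses $\omega_s$ at $x_s$ and vectors $y_s,z_s\in K(x_s)$.

Differentiate $\omega_sJ_{y_s}z_s=0$ at $s=0$. Since $\omega J_y=\omega J_z=0$, this gives $\omega'J_yz=0$. Differentiating $\omega_sJ_{x_s}u=0$ then gives
$$\omega J_ue=\omega J_eu=-\omega'J_xu=-\omega'J_yz=0 .$$
As $\omega$ and $e$ were arbitrary, $u\in K(x)$.

Taking $y=0$ gives $\ker J_x\subseteq K(x)$. Taking $y=z$ gives $f(K(x))\subseteq L(x)$. This set spans $L(x)$ because $J_xz=f(x+z)-f(x)-f(z)$. The submersion property is the definition of $L(x)$.

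(c) Near $x$ the rank of $J_y$ is $r$, so $\operatorname{im}J_y=\operatorname{im}J_x$. Hence $K(y)=K(x)$ and $y\in\mathcal O$, and (b) gives $L(y)=L(x)$. ∎

### The test

The first condition is:

**(T1)** For generic $x$, the differential $dg_x$ vanishes on $\ker J_x$.

Assume (T1). Then the Jacobian of $(f,g)$ has rank at most $r$ everywhere, so the condition holds at every $x\in\mathcal O$. By the submersion theorem, there is a holomorphic function $\gamma$ on a neighbourhood of $f(x)$ in $L(x)$ such that $g=\gamma\circ f$ near $x$ in $K(x)$.

For $z\in K(x)$, put $x_0=x$ and $x_1=z$, and solve successively
$$J_xx_j=-\tfrac12\sum_{i=1}^{j-1}J_{x_i}x_{j-i}\qquad(j\ge2).\tag{1}$$
By Lemma 4(b), solutions exist and lie in $K(x)$. The formal series $x(t)=\sum_j x_jt^j$ satisfies $f(x(t))=f(x)+tJ_xz$. Hence
$$\sum_jc_jt^j:=g(x(t))=\gamma\bigl(f(x)+tJ_xz\bigr)\tag{2}$$
does not depend on the choices made in (1). Put
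$$H_d(x,z)=\det\,(c_{i+j+1})_{0\le i,j\le d}.$$
The second condition is:

**(T2)** For generic $x$ and all $z\in K(x)$, we have $H_d(x,z)=0$.

We say that $g$ *passes at level $d$ over $f$* if (T1) and (T2) hold.

Locally on $\mathcal O$, equation (1) can be solved using one fixed nonsingular $r\times r$ submatrix of $J_x$. So $H_d$ is continuous on the vector bundle $\{(x,z):x\in\mathcal O,\ z\in K(x)\}$, and (T2) extends to every $x\in\mathcal O$.

**Proposition 5.**

*(a) Suppose that for generic $x$ there are polynomials $P,Q$ of degree at most $d$, possibly depending on $x$, with $Q(f(x))\neq0$ and $Q(f)\,g=P(f)$ on $K(x)$. Then $g$ passes at level $d$.*

*(b) If $g$ passes at some level, then $g\in\mathbb C(f)$.*

*(c) If $g\in\mathbb C(f)$ and $\dim K(x)\le\kappa$ for generic $x$, then $g$ passes at level $2^{\kappa+1}$.*

*(d) Passing is preserved when $d$ is increased or the list $f$ is enlarged.*

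*Proof.* We use the following observation. A nonzero polynomial $b(t)=\sum_{l\le d}b_lt^l$ makes $b(t)\sum_j c_jt^j$ a polynomial of degree at most $d$ if and only if
$$\sum_{j=0}^d c_{i+j+1}\,b_{d-j}=0\quad\text{for all }i\ge0.\tag{3}$$
In that case the Hankel determinant $\det(c_{i+j+1})_{0\le i,j\le d}$ vanishes.

(a) Near $x$ in $K(x)$ we have $g=(P/Q)\circ f$. Since $\ker J_x\subseteq K(x)$, this gives (T1). The series (2) is a quotient of polynomials of degree at most $d$, which gives (T2).

(b) Fix $x\in\mathcal O$, and write $K=K(x)$, $L=L(x)$ and $\sigma=f(x)$. For $w\in L$ let $\psi(t)=\gamma(\sigma+tw)$.

*Step 1: $\psi$ is rational.* For small $s$ we have $\sigma+sw=f(y)$ with $y\in K$ near $x$. By Lemma 4(c), $w=J_yz$ for some $z\in K(y)=K$. Thus the Hankel determinant of the Taylor coefficients of $\psi$ at $s$ equals $H_d(y,z)$, which is zero.

Up to a nonzero constant, this determinant is the Wronskian at $s$ of
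$$1,\ t,\ \dots,\ t^d,\ \psi,\ t\psi,\ \dots,\ t^d\psi .$$
To see this, replace each $t^j$ by $(t-s)^j$, which is a unitriangular change. The matrix of Taylor coefficients at $s$ is then block triangular. Its diagonal blocks are the identity and the Hankel matrix with its columns reversed.

Holomorphic functions with identically zero Wronskian are linearly dependent. So $b\psi=a$ for polynomials $a$ and $b\ne0$ of degree at most $d$.

*Step 2: $\gamma$ is rational.* Write $\gamma(\sigma+tw)=\sum_j\gamma_j(w)t^j$, where the $\gamma_j$ are homogeneous polynomials on $L$. By Step 1 and (3), the matrix $(\gamma_{i+j+1}(w))_{i\ge0,\ 0\le j\le d}$ has rank at most $d$ for every $w$. It therefore has a nonzero kernel vector with polynomial entries.

By (3) again, $b(w,t)\,\gamma(\sigma+tw)=a(w,t)$ for polynomials $a$ and $b\neq0$. Fix $t_0\ne0$ with $b(\cdot,t_0)\neq0$. We obtain $Q\gamma=P$ near $\sigma$, where $P$ and $Q\neq0$ are polynomials on $L$. We may take them coprime.

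Then $Q(\sigma)\ne0$. Otherwise an irreducible factor of $Q$ would vanish at $\sigma$. The polynomial $P$ would vanish on an open piece of the zero set of that factor, and so would be divisible by it.

*Step 3: conclusion.* The polynomial identity $Q(f)g=P(f)$ holds near $x$ in the linear space $K$, so it holds on all of $K$. For generic $x$, Lemma 4(a) shows that $g$ equals $P(\sigma)/Q(\sigma)$ on the entire fibre $f^{-1}(\sigma)$. Hence $g\in\mathbb C(f)$.

(c) Write $g=P(f)/Q(f)$. Condition (T1) is clear. Take $x$ generic, so that $Q(\sigma)\neq0$ and $\psi(t)=P(\sigma+tw)/Q(\sigma+tw)$. The variety
$$\{(y,t,s)\in K\times\mathbb C^2:\ f(y)=\sigma+tw,\ s=g(y)\}$$
is cut out by $\dim L+1\le\kappa+1$ equations of degree at most two. By the Bézout inequality [H], each of its irreducible components has degree at most $2^{\kappa+1}$.

By the submersion property, $t$ is nonconstant on some component. That component projects densely onto the graph of $\psi$ in the $(t,s)$-plane. Linear projection does not increase degree, so the reduced numerator and denominator of $\psi$ have degree at most $2^{\kappa+1}$. This gives (T2).

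(d) Monotonicity in $d$ follows from Step 1 and (3). Enlarging the list can only shrink $\ker J_x$ and $K(x)$, and a solution of (1) for the larger list is also a solution for the smaller one. ∎

**Proposition 6.** *For forms with integer coefficients, passing at level $d$ can be decided with error probability at most $\varepsilon$ in time polynomial in the input size, $d$ and $\log(1/\varepsilon)$.*

*Proof.* The algorithm is as follows.

1. Draw $x$ uniformly from $\{1,\dots,R\}^N$. Reject if $dg_x$ does not vanish on $\ker J_x$.
2. Compute an integer basis of $K(x)$. Let $z$ be a combination of it with independent uniform coefficients in $\{1,\dots,R\}$.
3. Fix a largest nonsingular submatrix of $J_x$. Solve (1) for $j\le2d+1$ using its rows, and set the unknowns outside its columns to zero.
4. Accept if $H_d(x,z)=0$.

*Running time.* Let $\delta$ be the determinant of the submatrix, and put $y_j=(2\delta)^{j-1}x_j$ for $j\ge1$. Then $y_j=\sum_{i=1}^{j-1}\beta(y_i,y_{j-i})$ for $j\ge2$, where $\beta$ is an integer bilinear map of polynomial bit size. If $C\ge1$ bounds its norm, the Catalan recursion gives $\|y_j\|\le(4C\|z\|)^j$. All steps are therefore exact linear algebra on numbers of polynomial bit size.

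*Error probability.* Fix an $r\times r$ minor $\delta(x)$ of $J_x$ that is not identically zero. Where $\delta\ne0$, Cramer's rule gives a basis of stresses with polynomial entries of degree at most $N$. So $K(x)$ is the kernel of a matrix with $N$ columns and entries of degree at most $N$.

Fix a largest minor $\eta(x)$ of this matrix that is not identically zero. Its degree is at most $N^2$. Where $\delta\eta\neq0$, we have $x\in\mathcal O$, and $K(x)$ has a polynomial basis $k_i(x)$ of degree at most $N^2$. Assume $\delta\eta\ne0$ at the sampled point. There are three cases.

- If $g$ passes, the algorithm accepts.
- If (T1) fails, the algorithm rejects off the zero set of one nonzero $(r+1)$-minor of the Jacobian of $(f,g)$.
- Suppose (T1) holds and (T2) fails. By the recursion, $\delta^{j-1}c_j$ is a polynomial of degree at most $jN$ in $x$ and homogeneous of degree $j$ in $z$. The indices in each term of $H_d$ sum to $(d+1)^2$. Hence $\delta^{(d+1)^2}H_d\bigl(x,\sum_i\zeta_ik_i(x)\bigr)$ is a nonzero polynomial of degree $O(d^2N^2)$. Choose a nonzero coefficient of it as a polynomial in $\zeta$. For $x$ off the zero set of that coefficient, $H_d(x,\cdot)$ is a nonzero form of degree $(d+1)^2$ on $K(x)$.

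A nonzero polynomial of degree $e$ vanishes at a random grid point with probability at most $e/R$ [S]. Apply this first to $x$ and then to $z$. The error probability is $O(d^2N^2/R)$, and we choose $R$ accordingly. ∎

## 3. The criterion

The *candidates* are the following quadratic forms on $\mathbb C^D$:

- the products $\lambda_{uh}\lambda_{vh}$ with $u,v\in\mathrm{ch}(h)$, including $u=v$;
- the communalities $\sum_h\lambda_{vh}^2$.

**Definition.** Start with the list of entries of $\phi$. Add all candidates that pass at level $d$ over the current list, and repeat until nothing changes. Call the final list $F$. A factor $h$ is *$d$-certified* if all its products $\lambda_{uh}\lambda_{vh}$ lie in $F$.

By Proposition 5(d), $F$ grows with $d$. Call a form *known* if it is a linear combination of members of $F$. Proposition 5(a), applied to the list $F$, gives the following rule.

> $(\star)$ Suppose that, for generic $\Lambda$, a candidate agrees on $K(\Lambda)$ with a quotient of polynomials of degree at most $d$ in known forms, and the denominator is nonzero at $\Lambda$. Then the candidate lies in $F$.

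In particular, $(\star)$ applies to formulas that hold identically on $\mathbb C^D$.

**Proof of Theorem 1(a), (b) and (d).** By Proposition 5(b) and induction, $F\subseteq\mathbb C(\phi)$. This proves (a).

There are at most $mp^2+p$ candidates, so only polynomially many tests are run. Proposition 6 and a union bound prove (b).

For (d), Proposition 5(c) reduces the claim to the bound $\dim K(\Lambda)\le\min(|D|,4m^2+m)$ for the list $\phi$. The bound $|D|$ is trivial. Here
$$J_\Lambda Y=\mathrm{od}(\Lambda Y^\top+Y\Lambda^\top).$$
So $K(\Lambda)=\bigoplus_hK_h$, where $K_h$ consists of those $z\in\mathbb C^{\mathrm{ch}(h)}$ for which
$$\mathrm{od}(ze_v^\top+e_vz^\top)\in\operatorname{im}J_\Lambda\quad\text{for all }v\in\mathrm{ch}(h).\tag{4}$$

Suppose $\dim K_h\ge4m+2$. Then $K_h$ projects onto some set of $4m+2$ coordinates. Split these into $W=\{w_i\}$ and $U=\{u_i\}$, each of size $2m+1$. Choose $z_i\in K_h$ equal to $e_{w_i}$ on $W\cup U$.

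By (4), $\sum_i\mathrm{od}(z_ie_{u_i}^\top+e_{u_i}z_i^\top)$ lies in $\operatorname{im}J_\Lambda$. Its $W\times U$ block is the identity, of rank $2m+1$. But $\Lambda Y^\top+Y\Lambda^\top$ has rank at most $2m$. This contradiction shows that $\dim K_h\le4m+1$. ∎

## 4. Comparison with the extended matching criterion

We recall the two steps of [SKPD]. In both, $S$ is a set of factors that are already solved. An *intersection-free matching* of $A,B\subseteq V$ avoiding $S$ is a family of paths $a_i\leftarrow h_i\to b_i$ in which the $a_i$ enumerate $A$, the $b_i$ enumerate $B$, and the $h_i\notin S$ are distinct.

**Matching step.** Let $\mathrm{pa}(v)\setminus S=\{h\}$, and let $W,U\subseteq V\setminus\{v\}$ be disjoint and nonempty. Suppose that $W,U$ have an intersection-free matching avoiding $S$, but $W\cup\{v\},U\cup\{v\}$ do not. Then $h$ is solved.

**Local BB step.** Let $B\subseteq V$ have $n$ elements, and let $h_1,\dots,h_s$ be all the factors outside $S$ with at least two children in $B$. They are solved if, for a suitable numbering of these factors and of $B=\{1,\dots,n\}$, the following hold.

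1. $\mathrm{ch}(h_j)\cap B=\{j,\dots,n\}$ for all $j$, where $s\le n$.
2. Each $\mathrm{ch}(h_j)$ can be ordered, with its elements in $B$ first, so that every $v\in\mathrm{ch}(h_j)\setminus B$ has an earlier $u$ with $\mathrm{pa}(u)\cap\mathrm{pa}(v)\subseteq S\cup\{h_1,\dots,h_j\}$.
3. $n<\binom{k+1}2$, where $k=n-s$.

Condition 3 is a rewriting of the count $n+ns-\binom s2<\binom{n+1}2$ in [SKPD]. If $s\ge1$, then $k<n<\binom{k+1}2$, which forces $k\ge3$. So each $h_j$ has at least four children in $B$.

Childless factors count as solved. A graph is *M-identifiable* if matching steps solve all factors. It is *extended M-identifiable* if the two kinds of step together do.

**Lemma 7.** *Let $\mathrm{pa}(v)\setminus S=\{h\}$. A matching step with this $v$ and $S$ exists if and only if there are disjoint $W,U\subseteq V\setminus\{v\}$ such that*
$$T=(\mathrm{pa}(W)\cap\mathrm{pa}(U))\setminus S$$
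*contains $h$ and has perfect matchings in $G$ to both $W$ and $U$.*

*Proof.* Given such sets, the two perfect matchings form an intersection-free matching. The common parents of $W\cup\{v\}$ and $U\cup\{v\}$ outside $S$ are still the $|W|$ elements of $T$. So the enlarged sets have no such matching.

Conversely, take a matching step with $|W|=k$. Form the three-layer graph on a copy of $W\cup\{v\}$, the set $\mathcal H\setminus S$, and a copy of $U\cup\{v\}$. By Menger's theorem, some set $X$ of at most $k$ vertices meets all paths from the first layer to the third. Each of the $k$ disjoint paths from $W$ to $U$ contains exactly one vertex of $X$, and $X$ has no other vertices.

Keep the paths whose middle vertex lies in $X$, and let $W',U'$ be their sets of endpoints. Neither these endpoints nor the copies of $v$ lie in $X$. Hence every common parent of $W'\cup\{v\}$ and $U'\cup\{v\}$ outside $S$, including $h$, lies in $X$. So $W',U'$ have the required properties, with $T=X\cap\mathcal H$. ∎

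**Lemma 8.** *Let $k\ge3$ and $n<\binom{k+1}2$. For generic $\Gamma\in\mathbb C^{n\times k}$, there is a nonsingular symmetric $Q$ such that $\Gamma Q\Gamma^\top$ has zero diagonal.*

*Proof.* The form $\sum_{i\le k}y_i^2$ is irreducible, so only its multiples vanish on its zero set. That set therefore contains $n$ points imposing independent conditions on quadratic forms. For all nearby configurations the conditions remain independent, so a nearby nonsingular form satisfies them. The property is constructible and holds on a nonempty Euclidean open set. Hence it holds generically. ∎

**Proof of Theorem 1(c).** Assume that the factors in $S$ are $d$-certified. Then the off-diagonal entries of $\hat\Sigma=\sum_{\ell\notin S}\lambda_\ell\lambda_\ell^\top$ are known. We show that each step solves only certified factors.

*Matching step, for $d\ge m+1$.* Take $W,U,T$ from Lemma 7. The submatrix of $\hat\Sigma$ with rows $W\cup\{v\}$ and columns $U\cup\{v\}$ equals $\Lambda_{W\cup\{v\},T}\Lambda_{U\cup\{v\},T}^\top$, so it is singular. The block $\hat\Sigma_{W,U}=\Lambda_{W,T}\Lambda_{U,T}^\top$ is generically invertible, because of the two perfect matchings. Therefore
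$$\lambda_{vh}^2=\hat\Sigma_{v,U}\,\hat\Sigma_{W,U}^{-1}\,\hat\Sigma_{W,v}.$$
This formula has degree at most $m+1$ in known forms, so $(\star)$ applies. The products $\lambda_{vh}\lambda_{uh}=\hat\Sigma_{vu}$ with $u\ne v$ are known. The remaining products follow from $(\star)$ and
$$\lambda_{uh}\lambda_{wh}=\frac{(\lambda_{vh}\lambda_{uh})(\lambda_{vh}\lambda_{wh})}{\lambda_{vh}^2}.\tag{5}$$

*Local BB step, for $d\ge2$.* Fix a generic $\Lambda$. Let $A$ be its submatrix with rows $B$ and columns $h_1,\dots,h_s$. Let $\tilde A$ be the same submatrix of a variable $Z\in\mathbb C^D$. The off-diagonal entries of $\tilde A\tilde A^\top$ are known forms in $Z$.

Let the columns of $\Gamma\in\mathbb C^{n\times k}$ be a basis of $\ker A^\top$. The column space of $A$ is a generic $s$-dimensional subspace. So $\Gamma$ has no zero row, and Lemma 8 applies. It gives a symmetric matrix $\Xi=\Gamma Q\Gamma^\top$ with zero diagonal whose kernel is the column space of $A$.

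The form $\operatorname{tr}(\tilde A^\top\Xi\tilde A)$ is known, and its differential vanishes at $\Lambda$. By the definition of $K(\Lambda)$, its differential vanishes at every $Z\in K(\Lambda)$. This says that $(\Xi\tilde A)_{ij}=0$ for $i\ge j$. So $\Xi\tilde A$ is supported on the first $s$ rows. Since $A^\top\Xi\tilde A=0$ and the top $s\times s$ block of $A$ is invertible, we get $\Xi\tilde A=0$.

For $Z\in K(\Lambda)$, the matrix $\tilde A\tilde A^\top$ therefore lies in the linear space $\{C=C^\top:\Gamma^\top C=0\}$. This space contains no nonzero diagonal matrix, because $\Gamma$ has no zero row. Hence on $K(\Lambda)$ *all* entries of $\tilde A\tilde A^\top$ are linear functions of known forms.

Next we recover the products within $B$, by induction on $j$. Suppose that those of $h_1,\dots,h_{j-1}$ lie in $F$. Let $\tilde a_l$ be column $l$ of $\tilde A$. On $K(\Lambda)$, the entries of $C=\tilde A\tilde A^\top-\sum_{l<j}\tilde a_l\tilde a_l^\top$ are linear in known forms. By triangularity,
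$$\tilde A_{uj}\tilde A_{wj}=C_{uj}C_{wj}/C_{jj}.$$
By $(\star)$, the products of $h_j$ within $B$ lie in $F$.

Finally, treat the children outside $B$ by induction on $j$ and, for fixed $j$, in the order of Condition 2. For the next child $v$, with its earlier child $u$, the product $\lambda_{uh_j}\lambda_{vh_j}$ equals $\sigma_{uv}$ minus known products. Formula (5), with $u$ as the pivot, then gives the products of $\lambda_{vh_j}$ with itself and with the loadings of all earlier children. So all the $h_j$ are $d$-certified.

*The converse fails.* Take
$$\mathrm{ch}(h_1)=\{1,2,6\},\qquad \mathrm{ch}(h_2)=\{2,\dots,6\},\qquad \mathrm{ch}(h_3)=\{3,\dots,6\}.$$
This graph is not extended M-identifiable [SKPD, Figure 10(b)]. We show that it is $3$-certified.

The rank-two matrix $C=\lambda_{h_2}\lambda_{h_2}^\top+\lambda_{h_3}\lambda_{h_3}^\top$ agrees with $\Sigma$ at all off-diagonal positions within $\{2,\dots,6\}$ except $\{2,6\}$.

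- Its vanishing minor with rows $3,2,6$ and columns $3,4,5$ gives the communality $C_{33}$.
- Its vanishing minor with rows $2,3,4$ and columns $6,3,5$ then gives $\lambda_{2h_1}\lambda_{6h_1}=\sigma_{26}-C_{26}$.

Both formulas have degree three, and their denominators are generically nonzero $2\times2$ minors of $C$. Together with $\sigma_{12}$ and $\sigma_{16}$, we now have the three mixed products of $h_1$. Each square is a product of two of these divided by the third, so $h_1$ is certified. A local BB step with $B=\{2,\dots,6\}$ certifies $h_2$ and $h_3$. ∎

## 5. Proof of Theorem 2

### (a) Deleting one variable

Use the list $\phi$ and a generic $\Lambda$. The hypothesis says the following: if $J_\Lambda Y$ vanishes outside row and column $v$, then $Y$ is supported on row $v$. In particular $J_\Lambda$ is injective, since $p\ge2$.

Let $z\in K_h$. By (4), for each $v\in\mathrm{ch}(h)$ there is $Y_v\in\mathbb C^D$ with
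$$J_\Lambda Y_v=\mathrm{od}(ze_v^\top+e_vz^\top).\tag{6}$$
By the hypothesis, $Y_v$ is supported on row $v$. Multiply (6) by $\lambda_{vh}$ and sum over $v$:
$$J_\Lambda\sum_v\lambda_{vh}Y_v=\mathrm{od}(z\lambda_h^\top+\lambda_hz^\top)=J_\Lambda(ze_h^\top).$$
Injectivity and comparison of rows give $Y_v=(z_v/\lambda_{vh})\,e_ve_h^\top$. Substituting this in (6) gives $z=(z_v/\lambda_{vh})\lambda_h$.

So every $Z\in K(\Lambda)$ has columns $t_h\lambda_h$, and $\phi(Z)=\sum_ht_h^2\,\mathrm{od}(\lambda_h\lambda_h^\top)$. For factors with children, the vectors $2\,\mathrm{od}(\lambda_h\lambda_h^\top)=J_\Lambda(\lambda_he_h^\top)$ are linearly independent. Hence every product is linear in $\phi(Z)$ on $K(\Lambda)$. Proposition 5(a) applies with $d=1$. ∎

### (b) Pure children

Fix a pure child $v_h$ of each factor $h$, and put $\tau_h=\lambda_{v_hh}^{-2}$. For distinct $u,w$ outside $\{v_h:h\in\mathcal H\}$,
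$$\sigma_{uw}=\sum_h\sigma_{v_hu}\,\sigma_{v_hw}\,\tau_h.\tag{7}$$
Suppose this linear system in $\tau$ generically has rank $m$. Then Cramer's rule gives each $\lambda_{v_hh}^2$ by a formula of degree at most $2m$. By $(\star)$ and (5), $G$ is $2m$-certified.

Otherwise, at every generic real $\Lambda$ the system has real solutions $\tilde\tau\neq\tau$ arbitrarily close to $\tau$. Put $t_h=(\tilde\tau_h/\tau_h)^{1/2}$. Divide $\lambda_{v_hh}$ by $t_h$, and multiply the other entries of $\lambda_h$ by $t_h$. This preserves $\phi$, and $\Omega$ absorbs the small change on the diagonal. So $G$ is not generically sign-identifiable. ∎

**Example.** Let $G_{n,m}$ have $n\ge3$ variables that load on all $m$ factors, and one further pure child for each factor. Up to scaling, the columns of (7) are $\mathrm{od}(yy^\top)$ for $m$ generic vectors $y\in\mathbb C^n$. Vectors of this form span the whole off-diagonal space. So $G_{n,m}$ is identifiable, and $2m$-certified, exactly when $m\le\binom n2$.

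For $m\ge n$, the extended matching criterion cannot take a first step.

- In Lemma 7, $h$ must be matched to a shared variable on each side. So $T=\mathcal H$, and $2m\le p-1=m+n-1$, which is false.
- In a local BB step, $B\subseteq\mathrm{ch}(h_1)$ contains at least three shared variables. So $s=m\ge3$, and $h_2,h_3$ have the same children in $B$. This contradicts Condition 1.

Table 1 of [SKPD] lists 174 identifiable graphs, of which their criterion misses two. These are $G_{3,3}$ and the graph at the end of Section 4. Level $6$ therefore certifies all 174.

### (c) Full-ZUTA graphs and the Ledermann bound

Put $k=p-m$. If $p<\binom{k+1}2$, a local BB step with $B=V$ shows that $G$ is $2$-certified. If $(p,m)=(3,1)$, a matching step does. If $p>\binom{k+1}2$, then $|D|>\binom p2$, so generic real fibres have positive dimension and $G$ is not identifiable.

It remains to prove non-identifiability when $p=\binom{k+1}2$, $m=\binom k2$ and $k\ge3$.

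Let $\tilde\Lambda$ be a real $p\times m$ matrix of rank $m$, with no zero restrictions. Let the columns of $\Gamma$ be a basis of $\ker\tilde\Lambda^\top$. Call $\tilde\Lambda$ *regular* if no nonzero quadratic form vanishes on all rows of $\Gamma$. The symmetric matrices $\Xi$ with $\Xi\tilde\Lambda=0$ are exactly the matrices $\Gamma Q\Gamma^\top$ with $Q$ symmetric. So regularity says that no nonzero such $\Xi$ has zero diagonal. Equivalently, $\phi$, taken on all $p\times m$ matrices, is a submersion at $\tilde\Lambda$.

*Claim.* For each $k\ge3$ there are real $p\times m$ matrices $\Lambda$ and $\tilde\Lambda$ such that $\tilde\Lambda$ is regular and $\Lambda\Lambda^\top-\tilde\Lambda\tilde\Lambda^\top$ is diagonal and nonzero.

For $k=3$, let $A=\frac14(\mathbf 1\mathbf 1^\top-I_3)$ and $P=(I-A^2)^{-1/2}$. Take
$$\Lambda=\begin{pmatrix}I\\A\end{pmatrix}P,\qquad\tilde\Lambda=\begin{pmatrix}A\\I\end{pmatrix}P,\qquad\Gamma=\begin{pmatrix}I\\-A\end{pmatrix}.$$
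Then $\Lambda\Lambda^\top-\tilde\Lambda\tilde\Lambda^\top=\operatorname{diag}(I,-I)$. The rows of $\Gamma$ are nonzero multiples of the vectors $e_i$ and $e_i+e_j$. So $\tilde\Lambda$ is regular.

To pass from $k$ to $k+1$, append a zero column to $\Gamma$. Then append $k+1$ linearly independent rows whose last entries equal $1$. Call the result $\Gamma'$. A quadratic form that vanishes on the old rows vanishes on the hyperplane $y_{k+1}=0$, so it equals $y_{k+1}\ell(y)$ with $\ell$ linear. Vanishing on the new rows forces $\ell=0$.

Pad $\Lambda$ and $\tilde\Lambda$ with $k+1$ zero rows. The space $\ker\Gamma'^\top$ has dimension $m+k$ and contains the columns of $\tilde\Lambda$. Complete these columns to a basis with $k$ further columns, and append the same $k$ columns to $\Lambda$. The new $\tilde\Lambda$ is regular, and the difference of the two Gram matrices is only padded with zeros. This proves the claim.

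By the QR decomposition, every real $p\times m$ matrix can be moved into $\mathbb R^D$ by right multiplication with an orthogonal matrix. So assume $\Lambda\in\mathbb R^D$. For every $\Lambda'\in\mathbb R^D$ near $\Lambda$, the submersion property gives $\tilde\Lambda'$ near $\tilde\Lambda$ with $\phi(\tilde\Lambda')=\phi(\Lambda')$. The matrix $\Delta=\Lambda'\Lambda'^\top-\tilde\Lambda'\tilde\Lambda'^\top$ is diagonal, nonzero and uniformly bounded.

Move $\tilde\Lambda'$ into $\mathbb R^D$ as well. If the diagonal entries of $\Omega$ are large enough, then $(\Omega,\Lambda')$ and $(\Omega+\Delta,\tilde\Lambda')$ are both admissible and give the same $\Sigma$. So even $\Omega$ fails to be identified on an open set of parameters. ∎

## 6. Proof of Theorem 3

Both problems are in NP. A certificate lists at most $m$ steps. Each step comes with the matchings of Lemma 7 or with the orderings of the local BB step.

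For hardness we reduce from *set splitting*, which is NP-complete [L]. The input consists of $q\ge1$ triples $c=(c_1,c_2,c_3)$ from $\{1,\dots,n\}$. The question is whether $\{1,\dots,n\}$ has a 2-colouring with no monochromatic triple.

**Construction.** Put $r=n+8q+1$. The observed nodes are $v$, the nodes $a_j,b_j$ for $1\le j\le r$, and nodes $z_{c1},z_{c2},z_{c3}$ for each triple $c$.

The factors are $g_1,\dots,g_r$, one factor $h_c$ for each triple, and four *wires* $y_{c0},\dots,y_{c3}$ for each triple. Partition $\{b_{n+1},\dots,b_{r-1}\}$ into $4q$ consecutive pairs, and give each wire $y$ its own pair $P(y)$. The edges are given by
$$\begin{aligned}
\mathrm{ch}(g_1)&=\{v,a_1,b_1\},\\
\mathrm{ch}(g_j)&=\{a_{j-1},b_{j-1},a_j,b_j\}&&(2\le j\le r),\\
\mathrm{ch}(h_c)&=\{a_r,b_r,z_{c1},z_{c2},z_{c3}\},\\
\mathrm{ch}(y_{ci})&=\{b_{c_i},z_{ci}\}\cup P(y_{ci})&&(i=1,2,3),\\
\mathrm{ch}(y_{c0})&=\{z_{c1},z_{c2}\}\cup P(y_{c0}).
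\end{aligned}$$

**A valid colouring implies M-identifiability.** Name the two colours $W$ and $U$, and build the sets of Lemma 7 as follows.

1. For $i\le n$, put $b_i$ on the side given by the colour of $i$.
2. For each $c$, choose $i\in\{1,2\}$ such that $c_i$ and $c_3$ have different colours. Put $z_{ci}$ and $z_{c3}$ on the sides of $b_{c_i}$ and $b_{c_3}$ respectively. Leave the third $z$-node unused.
3. For each wire $y$, the children placed so far lie on one side. Put $P(y)$ on that side.
4. Place $b_r$ arbitrarily, and put every $a_j$ opposite to $b_j$.

The common parents of $W$ and $U$ are exactly the $g_j$ and the $h_c$. Match $g_j$ to $a_j$ and $b_j$, and match $h_c$ to its two placed $z$-nodes. By Lemma 7, $g_1$ is solved.

For $j\ge2$, take $S=\{g_1,\dots,g_{j-1}\}$, use $a_{j-1}$ in place of $v$, and remove all $a_i,b_i$ with $i<j$ from $W$ and $U$. This solves $g_j$.

Now each wire $y$ is the only unsolved parent of both nodes in $P(y)$. Use one of them in place of $v$, the other as $W$, and a third child of $y$ as $U$. This solves $y$. Finally, $h_c$ is the only unsolved parent of its three $z$-nodes, so it is solved in the same way.

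**Extended M-identifiability implies a valid colouring.** The first step that solves a factor has $S=\emptyset$.

Suppose it is a local BB step. Any two factors share at most two children, so $s=1$. Then $B$ consists of at least four children of one factor, no two of which have another common parent. This is impossible:

- The factor $g_1$ has only three children.
- The four children of $g_j$, for $j\geq 2$, include $a_{j-1}$ and $b_{j-1}$, which share the parent $g_{j-1}$.
- The four children of a wire include a pair $b_j,b_{j+1}$, which share the parent $g_{j+1}$.
- Any four children of $h_c$ include $a_r,b_r$ or $z_{c1},z_{c2}$. These pairs share $g_r$ and $y_{c0}$ respectively.

So the first step is a matching step. It uses $v$, the only pure child. Take $W,U,T$ from Lemma 7, so that $g_1\in T$. The two matchings assign to each member of $T$ one child in $W$ and one in $U$. All assigned children are distinct and differ from $v$.

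Hence $g_1$ is assigned $a_1$ and $b_1$. These lie on opposite sides, so $g_2\in T$, and $g_2$ must be assigned $a_2$ and $b_2$. By induction, each $g_j$ lies in $T$ and is assigned $a_j$ and $b_j$. It follows that every $h_c$ lies in $T$ and is assigned two of its $z$-nodes, on opposite sides.

A wire $y_{ci}$ with $i\ge1$ has only one child that is not assigned to some $g_j$. So $y_{ci}\notin T$. Therefore, if $z_{ci}\in W\cup U$, it lies on the same side as $b_{c_i}$. Colour each $i\le n$ by the side of $b_i$. Then no triple is monochromatic.

M-identifiability implies extended M-identifiability. So, for the constructed graph, both properties are equivalent to the existence of a valid colouring. ∎
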